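\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of the stability criterion for traveling waves of nonlinear Schr\"odinger equations with nonzero condition at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Wang and Zeng proved that a non-degenerate 3D traveling wave from Mari\c{s}'s variational construction is orbitally stable if its momentum increases with the speed, and has one-dimensional stable and unstable manifolds if the momentum decreases. We give a short proof of this theorem. Both parts come from one nonnegative operator, obtained by reversing the sign of the Hessian along a negative vector. First, for one choice of the vector, this operator is the Hessian of a Lyapunov functional. Second, for another choice, it yields the unstable eigenvalue by the Cauchy--Schwarz inequality and the intermediate value theorem. Third, the exponential trichotomy of the linearized flow follows from a differential inequality for the $L^2$ norm. No pointwise decay of the wave is assumed.
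\end{abstract}

\section{Introduction}

Consider the equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+f(u)=0,\qquad f(u)=F(|u|^2)u,\qquad (t,x)\in\R\times\R^3,
\end{equation}
with $|u|\to1$ at infinity. The choice $F(s)=1-s$ is the Gross--Pitaevskii (GP) equation. We assume (F1) and one of (F2), (F2$'$):
\begin{itemize}
\item[(F1)] $F\in C([0,\infty))\cap C^1((0,\infty))$ is $C^2$ near $1$, with $F(1)=0$, $F'(1)=-1$.
\item[(F2)] $|F'(s)|\le C(1+s^{p_1-1}+s^{p_0-1})$ for some $0<p_1\le1\le p_0<2$.
\item[(F2$'$)] The same bound holds with $p_0\le2$, and $F(s)\le-Cs^{\alpha_0}$ for some $\alpha_0>0$ and all large $s$.
\end{itemize}
The last condition admits the cubic-quintic equation. In either case $f$ is a $C^1$ map of $\mathbf C=\R^2$, and $|f'(u)|\le C(1+|u|^4)$. With $V(s)=\int_s^1F$, the energy and the momentum are
\[
E(u)=\frac12\int|\nabla u|^2+V(|u|^2)\,dx,\qquad P(u)=-\int(u_1-1)\,\partial_1u_2\,dx ,
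\]
where $u=u_1+iu_2$. The phase at infinity is constant in time, so we normalize it to $1$. The energy space and its metric are then
\begin{gather*}
X_0=\{u\in1+\dot H^1:\ |u|^2-1\in L^2\},\\
d(u,\tilde u)=\|\nabla(u-\tilde u)\|_2+\big\||u|^2-|\tilde u|^2\big\|_2 .
\end{gather*}
The extension of $P$ to $X_0$ is recalled in (\ref{chart}).

A traveling wave $U(x-cte_1)$ is a critical point of $E_c=E+cP$:
\begin{equation}\label{tw}
-\Delta U+ic\,\partial_1U-f(U)=0 .
\end{equation}
Jones, Putterman and Roberts \cite{JPR} computed a branch of such waves for (GP). They predicted that it is stable where $dP/dc>0$ (the lower branch) and unstable where $dP/dc<0$ (the upper branch). Mari\c{s} \cite{M13} constructed a wave $U$ for every speed $c_0\in(0,\sqrt2)$. It minimizes $E_{c_0}$ among nonconstant functions with $B(u)=0$, where
\[
B(u)=E_{c_0}(u)-\frac12\int|\nabla_\perp u|^2dx,\qquad \nabla_\perp=(\partial_2,\partial_3).
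\]
Under (F2$'$), this holds after $F$ is modified away from the range of $|U|^2$. We use only two consequences of his work (\cite[Theorem 1.1, Corollary 1.2, Lemma 5.5 and Section 6]{M13}; see also \cite[Proposition 2.2]{M08}):
\begin{itemize}
\item[(U1)] $U\in X_0$ is a bounded, nonconstant, cylindrically symmetric solution of (\ref{tw}) with $c=c_0$.
\item[(U2)] $E_{c_0}(U+z)\ge E_{c_0}(U)$ if $z\in C_c^\infty$, $\|z\|_\infty$ is small, and $B(U+z)=B(U)$.
\end{itemize}
The Hessian of $E_{c_0}$ at $U$ is
\[
L=-\Delta+ic_0\partial_1-f'(U).
\]
It acts on $X=H^1\times\dot H^1$, the two factors being the real and imaginary parts. Let $X^s$ be the cylindrically symmetric subspace. The two non-degeneracy conditions are
\begin{gather}
\ker L=\operatorname{span}\{\partial_1U,\partial_2U,\partial_3U\},\label{nd}\\
\ker L\cap X^s=\operatorname{span}\{\partial_1U\}.\label{nds}
\end{gather}
The following is the main theorem of Lin, Wang and Zeng \cite{LWZ}.

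\begin{mainthm}
Let $0<c_0<\sqrt2$, and let $U$ be a traveling wave of speed $c_0$ constructed in \cite{M13}.
\begin{itemize}
\item[(i)] Assume (\ref{nd}). Then $U=U_{c_0}$ lies on a $C^1$ family of traveling waves $U_c$, locally unique up to translations. If $\frac d{dc}P(U_c)|_{c=c_0}>0$, then $U$ is orbitally stable in $X_0$. More precisely, there are $\delta_0,C>0$ such that every solution with $d(u(0),U)<\delta_0$ satisfies, as long as it exists,
\begin{equation}\label{stab}
\inf_{y\in\R^3}d\big(u(t),U(\cdot+y)\big)\le C\,d(u(0),U).
\end{equation}
\item[(ii)] Assume (\ref{nds}), and that $F$ is $C^5$ near the closure of the range of $|U|^2$. Then $U$ lies on a $C^1$ family $U_c$, locally unique up to translations among cylindrically symmetric waves. If $\frac d{dc}P(U_c)|_{c=c_0}<0$, then the linearized equation has real eigenvalues $\pm\lambda\ne0$, the wave has one-dimensional $C^2$ unstable and stable manifolds, and it is orbitally unstable.
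\end{itemize}
\end{mainthm}

Propositions \ref{P:branch} and \ref{P:eigen}, Theorem \ref{T:mfld} and Corollary \ref{C:inst} give the precise statements.

\begin{remark}
In (i), a solution is a continuous curve in $X_0$ which solves (\ref{nls}) and conserves $E$ and $P$. As in \cite{LWZ}, the Cauchy theory is taken from the literature: \cite{G06} for (GP), \cite{Gallo,AHM} for subcritical $F$, and \cite{KOPV} for the cubic-quintic equation. Conservation of $P$ passes from $1+H^1$ to $X_0$ by density and continuous dependence. In these cases bounded solutions are global, so (\ref{stab}) holds for all $t$.
\end{remark}

The obstacle in this problem is that $L$ has no spectral gap in $L^2$, while in $X$, where it has one, the symplectic form is unbounded. Thus the theory of Grillakis, Shatah and Strauss \cite{GSS1,GSS2} does not apply directly. In \cite{LWZ} the unstable eigenvalue is found by splitting off the generalized kernel, locating a zero of a vector field on finite-dimensional spheres, and passing to a weak limit. The invariant manifolds are built from a nonlocal form of the equation, and for general $F$ a pointwise decay rate of $U$ is assumed. Later, Lin and Zeng \cite{LZ} obtained an index formula and an exponential trichotomy for general linear Hamiltonian systems, through a seven-block decomposition based on Pontryagin's invariant subspace theorem. That theory was applied to (GP) in \cite{JLZ}.

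Our argument needs none of these tools. Since $L$ has only one negative direction, any $v$ with $\la Lv,v\ra=-1$ gives a nonnegative operator
\[
M=L+2\la Lv,\cdot\,\ra Lv .
\]
On the lower branch we take $v$ parallel to $\partial_cU_c$, and $M$ is the Hessian of a conserved functional. On the upper branch we take $v$ tangent to the level set of $P$, and solve $(M-i\lambda)u_\lambda=Mv$ for real $\lambda\neq0$. Pairing this equation with three vectors shows that $m(\lambda)=\la Mv,u_\lambda\ra$ tends to $1$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. Where $m=\frac12$, the function $u_\lambda$ is an eigenfunction. The growth bound on the center subspace uses neither coercivity nor the generalized kernel. It is obtained directly in $H^1$ and $H^3$, so the invariant manifolds come from (\ref{nls}) itself.

Several ingredients are borrowed. Passing from $L$ to $M$ is the standard way to make an indefinite inner product definite. Detecting instability by the sign change of a real function is familiar from Pego and Weinstein \cite{PW}. Closest to Section \ref{S:eigen} is the work of Cao-Labora, Colombo, Dolce and Ventura \cite{CCDV}. They split the energy into commuting coercive and finite-rank parts, reduce the eigenvalue problem to a determinant, and compute its limit at $0$ from the resolvent of a skew-adjoint operator. Here the splitting is adapted to the momentum instead, which makes that limit a one-line estimate and allows $M$ to have a kernel. Adding the squared momentum defect to $E_c$ is a known device; see \cite{Chiron,DGR}. The coordinates on $X_0$ are G\'erard's \cite{G08}, and Appendix 2 uses the Fourier multiplier method of \cite{Gravejat,M08}. From \cite{LWZ} we keep the space $X$, the formula for $P$, the index bound from minimality, the negative vector $\partial_rU$, and the choice of the center subspace. The possibility of working in $U+H^k$ is also noted there. We prove all that we use of these.

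Section 2 treats the second variation, the family $U_c$ and the lower branch. Section 3 treats the upper branch. Two technical lemmas are proved in the appendix.

We fix some notation. All operators are real-linear. We write $a\cdot b=\operatorname{Re}(a\bar b)$, and $\la\cdot,\cdot\ra$ for the real $L^2$ product and the dualities extending it. Multiplication by $i$ is thus skew-symmetric. We set $\dot H^k=\{\phi\in L^6:\nabla\phi\in H^{k-1}\}$ and $X_k=H^k\times\dot H^k$, so that $X=X_1$, which carries its natural Hilbert norm. Finally, $\tau_yw=w(\cdot+y)$ and $r=(x_2^2+x_3^2)^{1/2}$, and ``symmetric'' for a function means that it depends only on $(x_1,r)$.

\section{The lower branch: orbital stability}

\subsection{Coordinates on the energy space}

Let $\Gamma=\chi(D)$, where $\chi\in C_c^\infty(\R^3)$ is real, radial and equal to $1$ near $0$. For $w\in X$ put
\begin{equation}\label{chart}
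\begin{gathered}
\psi(w)=1+w-\tfrac12\Gamma(w_2^2),\\
P(\psi(w))=-\int\big(w_1+\tfrac12(1-\Gamma)(w_2^2)\big)\partial_1w_2\,dx .
\end{gathered}
\end{equation}
For $w\in H^1$ this agrees with the earlier definition of $P$, because $\int w_2^2\partial_1w_2=0$. The map $\psi$ commutes with translations and rotations. Set $S_c=E_c\circ\psi$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{L:smooth}
The map $\psi:X\to X_0$ is a bijection, bi-Lipschitz on bounded sets. The functionals $E\circ\psi$ and $P\circ\psi$ are $C^2$ on $X$. The map $(c,w)\mapsto S_c'(w)$ is $C^1$ from $\R\times X_2$ to $X^*\cap L^2$.
\end{lemma}

\begin{lemma}\label{L:decay}
We have $\nabla U\in H^1$, $U-1\in L^3$ and $|U|^2-1\in L^{3/2}$.
\end{lemma}

From (\ref{chart}),
\[
\psi(w+h)=\psi(w)+K_wh-\tfrac12\Gamma(h_2^2),\qquad K_wh=h-\Gamma(w_2h_2).
\]
The operator $K_w$ is an automorphism of $H^1$, with inverse $h\mapsto h+\Gamma(w_2h_2)$, and $\psi$ maps $w+H^1$ diffeomorphically onto $\psi(w)+H^1$. For $z\in H^1$ we have $P(u+z)=P(u)+\la i\partial_1u,z\ra+\frac12\la i\partial_1z,z\ra$, first for $u\in1+H^1$ and then for $u\in X_0$ by density. Hence, on the dense subspace $H^1$ of $X$,
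\begin{equation}\label{grad}
S_c'(w)=K_w^*\big(-\Delta u+ic\,\partial_1u-f(u)\big),\qquad u=\psi(w).
\end{equation}
So the critical points of $S_c$ correspond exactly to the solutions of (\ref{tw}) in $X_0$.

Let $w_*=\psi^{-1}(U)$ and $K=K_{w_*}$. Since $U_2\in L^3$, the operator $K$ is also an automorphism of $X$. Differentiating $U=\psi(w_*)$ and (\ref{tw}) gives $\partial_jU=K\partial_jw_*$ and $L\partial_jU=0$. In particular $w_*\in X_2$.

\subsection{The second variation}

\begin{proposition}\label{P:hess}
(a) $L:X\to X^*$ is a compact perturbation of a coercive symmetric operator, and $S_{c_0}''(w_*)=K^*LK$.

(b) $L$ is not negative definite on any two-dimensional subspace of $X$.

(c) There is $n\in X^s$ with $\la Ln,n\ra<0$.
\end{proposition}

\begin{proof}
(a) Write $L=L_\infty+Q$, where $Q=f'(1)-f'(U)$ is a matrix potential. Then
\begin{align*}
\la L_\infty\phi,\phi\ra&=\int|\nabla\phi|^2+2\phi_1^2-2c_0\phi_1\partial_1\phi_2\,dx\\
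&\ge\Big(1-\frac{c_0}{\sqrt2}\Big)\int|\nabla\phi|^2+2\phi_1^2\,dx .
\end{align*}
Since $U$ is bounded and $f$ is $C^2$ near $1$, we have $|Q|\le C|U-1|$. The entry $Q_{22}=-F(|U|^2)-2F'(|U|^2)U_2^2$ is at most $C\big||U|^2-1\big|+C|U-1|^2$ in modulus. By Lemma \ref{L:decay}, $Q\in L^3$ and $Q_{22}\in L^{3/2}$. H\"older's inequality gives
\[
\|Q\|_{X\to X^*}\le C\big(\|Q\|_3+\|Q_{22}\|_{3/2}\big).
\]
Thus $Q$ is the norm limit of its truncations to balls, which are compact by Rellich's theorem. The formula for $S''_{c_0}(w_*)$ holds on $H^1$ by the chain rule, since $U$ is a critical point, and on $X$ by density.

(b) Suppose $L$ is negative definite on a plane $\Sigma$. We have $B'(U)=\Delta_\perp U$, which is nonzero because a nonzero function in $L^6$ cannot be independent of $(x_2,x_3)$. After a small perturbation of $\Sigma$, we may assume that $\Sigma\subset C_c^\infty$ and that $B'(U)$ does not vanish identically on $\Sigma$. On a small circle about $0$ in $\Sigma$, the function $B(U+z)-B(U)$ takes both signs, so it has a zero. But $E_{c_0}(U+z)<E_{c_0}(U)$ on that circle, contradicting (U2).

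(c) Let $n=\partial_rU$. For $j=2,3$ we have $\partial_jU=(x_j/r)n$, so that off the axis
\[
|\nabla\partial_2U|^2+|\nabla\partial_3U|^2=|\nabla n|^2+|n|^2/r^2 .
\]
Therefore $\nabla n$ and $n/r$ are square integrable, and a cutoff near the axis shows that $n\in H^1$. The factors $x_j/r$ commute with the remaining terms of $L$, whence
\[
0=\sum_{j=2,3}\la L\partial_jU,\partial_jU\ra=\la Ln,n\ra+\|n/r\|_2^2 .
\]
Since $n\ne0$, this proves (c).
\end{proof}

The next lemma is used on both branches.

\begin{lemma}\label{L:M}
Let $v\in X$ satisfy $\la Lv,v\ra=-1$, and put $M=L+2\la Lv,\cdot\,\ra Lv$. Then
\[
\la Mv,v\ra=1,\qquad L=M-2\la Mv,\cdot\,\ra Mv,\qquad M\ge0,\qquad\ker M=\ker L .
\]
Moreover, $M$ is Fredholm and is coercive on any closed complement of its kernel.
\end{lemma}

\begin{proof}
The first two identities follow from $Mv=-Lv$. Write $\phi=av+\varphi$ with $\la Lv,\varphi\ra=0$. By Proposition \ref{P:hess}(b), $\la L\varphi,\varphi\ra\ge0$, and so
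\[
\la M\phi,\phi\ra=a^2+\la L\varphi,\varphi\ra\ge0 .
\]
If $M\phi=0$ or $L\phi=0$, then $a=0$, so that $M\phi=L\phi$. Hence the kernels agree. By Proposition \ref{P:hess}(a), $M$ is Fredholm, and a nonnegative Fredholm operator is coercive modulo its kernel.
\end{proof}

\subsection{Continuation in the speed}

Under (\ref{nd}), let $Y=X$, and let the indices $j,k$ run over $1,2,3$. Under (\ref{nds}), let $Y=X^s$ and $j=k=1$, and identify $Y^*$ with the symmetric elements of $X^*$.

\begin{proposition}\label{P:branch}
There is a $C^1$ curve $c\mapsto w_c\in Y\cap X_2$, with $w_{c_0}=w_*$, such that $U_c=\psi(w_c)$ solves (\ref{tw}). If $(c,w)$ is close to $(c_0,w_*)$ in $\R\times Y$ and $\psi(w)$ solves (\ref{tw}), then $w$ is a translate of $w_c$.
\end{proposition}

\begin{proof}
Choose test functions $\ell_j\in Y$ with $\la\ell_j,\partial_kw_*\ra=\delta_{jk}$, and set
\[
G_c(w)=S_c'(w)+\sum_j\la\ell_j,w-w_*\ra\ell_j .
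\]
The derivative $D=K^*LK+\sum_j\la\ell_j,\cdot\,\ra\ell_j$ of $G_{c_0}$ at $w_*$ is Fredholm of index zero from $Y$ to $Y^*$. If $Dh=0$, pairing with $\partial_kw_*$ gives $\la\ell_k,h\ra=0$. Then $LKh=0$, and non-degeneracy forces $h=0$. So $D$ is invertible. If moreover $Dh\in L^2$, then $LKh\in L^2$. Since $Q\in L^3$, this gives $\Delta Kh\in L^2$, and so $h\in X_2$. Thus $D$ is also invertible from $Y\cap X_2$ to $Y^*\cap L^2$.

By the implicit function theorem in both pairs of spaces, $G_c$ has a unique zero $w_c$ near $w_*$ in $Y$, and $w_c$ is $C^1$ with values in $X_2$. Since $\partial_kw_c\in X$, translation invariance gives
\[
0=\la S_c'(w_c),\partial_kw_c\ra=-\sum_j\la\ell_j,w_c-w_*\ra\la\ell_j,\partial_kw_c\ra .
\]
The matrix $\la\ell_j,\partial_kw_c\ra$ is close to the identity. Hence $\la\ell_j,w_c-w_*\ra=0$ and $S_c'(w_c)=0$.

Conversely, $\la\ell_j,\tau_yw\ra=\la\tau_{-y}\ell_j,w\ra$ is smooth in $(y,w)$. So any critical point $w$ near $w_*$ has a small translate with $\la\ell_j,\tau_yw-w_*\ra=0$ for all $j$. This translate is a zero of $G_c$, and therefore equals $w_c$.
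\end{proof}

Let $\sigma=\frac d{dc}P(U_c)|_{c=c_0}$ and $\zeta=K\partial_cw_c|_{c=c_0}\in Y$. We have $(P\circ\psi)'(w_*)=K^*(i\partial_1U)$. Differentiating $S_c'(w_c)=0$ therefore gives
\begin{equation}\label{slope}
L\zeta=-i\partial_1U,\qquad\la L\zeta,\zeta\ra=-\sigma .
\end{equation}

\subsection{Proof of part (i)}

Assume (\ref{nd}) and $\sigma>0$. The functional
\[
\Lambda(u)=E_{c_0}(u)-E_{c_0}(U)+\frac1\sigma\big(P(u)-P(U)\big)^2
\]
is conserved and translation invariant. The $C^2$ function $\Lambda\circ\psi$ and its derivative vanish at $w_*$. By (\ref{slope}), its Hessian there is $K^*MK$, where $M$ is given by Lemma \ref{L:M} with $v=\zeta/\sqrt\sigma$. This Hessian is coercive on the $X$-orthogonal complement of the vectors $\partial_jw_*$.

Let $\rho(w)=\inf_y\|\tau_yw-w_*\|_X$. Translates tend weakly to $0$ as $|y|\to\infty$, so the infimum is attained when $\rho(w)<\|w_*\|_X$. At a minimizing $y$, the difference $\tau_yw-w_*$ is $X$-orthogonal to each $\partial_jw_*$. Taylor's formula gives $\rho_0,C>0$ such that
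\[
C^{-1}\rho(w)^2\le\Lambda(\psi(w))\le C\rho(w)^2\qquad\text{if }\rho(w)\le\rho_0 .
\]
Let $u(t)=\psi(w(t))$ be a solution with $C\rho(w(0))<\rho_0$. By conservation of $\Lambda$ and continuity in $t$, we have $\rho(w(t))\le C\rho(w(0))$ as long as the solution exists. Since $\psi$ is bi-Lipschitz on bounded sets, (\ref{stab}) follows. \rule{0.5em}{0.5em}

\section{The upper branch: instability}

In this section the hypotheses of part (ii) hold and $\sigma<0$. In the frame moving with speed $c_0$, the function $U+z$ solves (\ref{nls}) if and only if
\begin{equation}\label{zeq}
\partial_tz=\A z+N(z),
\end{equation}
where
\[
\A=-iL,\qquad N(z)=i\big(f(U+z)-f(U)-f'(U)z\big).
\]
From $L\partial_jU=0$ we get $\nabla U\in H^2$. Thus $U$ belongs to the Banach algebra $\mathcal B=\{a\in L^\infty:\nabla a\in H^2\}$, whose elements are multipliers of $H^k$ for $k\le3$. Since $f$ is $C^5$ near the closure of the range of $U$, the chain rule shows that $z\mapsto f'(U+z)$ and $z\mapsto f''(U+z)$ are continuous from a neighborhood of $0$ in $H^3$ to $\mathcal B$. Consequently:
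\begin{itemize}
\item $\A=i\Delta+c_0\partial_1+if'(U)$ generates a strongly continuous group on $H^1$ and on $H^3$, being a bounded perturbation of a skew-adjoint operator;
\item $N$ is $C^2$ from a neighborhood of $0$ in $H^3$ to $H^3$, and $N(0)=0$, $N'(0)=0$.
\end{itemize}

\subsection{The unstable eigenvalue}\label{S:eigen}

\begin{proposition}\label{P:eigen}
There are $\lambda>0$ and symmetric functions $\phi_\pm\in H^3$ such that $\A\phi_\pm=\pm\lambda\phi_\pm$ and $\la L\phi_+,\phi_-\ra<0$.
\end{proposition}

\begin{proof}
\emph{Step 1. The choice of $v$.} By (\ref{slope}), $\la L\zeta,\zeta\ra>0$. Subtracting from $n$ its $L$-orthogonal projection on $\zeta$ only lowers $\la Ln,n\ra$. So $L$ takes negative values on the closed hyperplane $\{\phi\in X^s:\la L\zeta,\phi\ra=0\}$. By density and (\ref{slope}), there is a symmetric $v\in C_c^\infty$ with
\[
\la Lv,v\ra=-1,\qquad\la iv,\partial_1U\ra=0 .
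\]
Take $M$ from Lemma \ref{L:M}, and write $[\phi,\varphi]=\la M\phi,\varphi\ra$ and $|\phi|_M=[\phi,\phi]^{1/2}$. Note that $Mv=-Lv\in H^1$. By (\ref{nds}), $iv$ annihilates $\ker M\cap X^s$. The Fredholm alternative in $X^s$ gives $g\in X^s$ with $Mg=iv$.

\emph{Step 2. For real $\lambda\ne0$, the operator $M-i\lambda:H^2\to L^2$ is invertible.} It is a compact perturbation of $L_\infty-i\lambda$, whose $2\times2$ symbol has determinant
\[
|\xi|^2(|\xi|^2+2)+(\lambda-ic_0\xi_1)^2 .
\]
This is real only when $\xi_1=0$, and then it is positive. It also grows like $|\xi|^4$. So $L_\infty-i\lambda$ is invertible, and $M-i\lambda$ is Fredholm of index zero. If $Mu=i\lambda u$, then $[u,u]=0$. Since $M\ge0$, this gives $Mu=0$, and so $u=0$.

\emph{Step 3. A scalar equation.} Let $u_\lambda=(M-i\lambda)^{-1}Mv$ and $m(\lambda)=[v,u_\lambda]$. The function $u_\lambda$ is symmetric. The function $m$ is continuous for $\lambda\neq0$, and it is even because $(M-i\lambda)^*=M+i\lambda$. We have
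\begin{equation}\label{key}
M(u_\lambda-v)=i\lambda u_\lambda,\qquad Lu_\lambda=i\lambda u_\lambda+\big(1-2m(\lambda)\big)Mv .
\end{equation}
Pairing the first equation with $u_\lambda$ gives $|u_\lambda|_M^2=m$, and then $|u_\lambda-v|_M^2=1-m$. So both seminorms are at most $1$. Pairing it with $v$ and with $iMv$ gives
\[
1-m=\lambda\la u_\lambda,iv\ra=\lambda[u_\lambda,g],\qquad\lambda m=[u_\lambda-v,iMv].
\]
By the Cauchy--Schwarz inequality,
\[
1-m(\lambda)\le|\lambda|\,|g|_M,\qquad m(\lambda)\le|iMv|_M/|\lambda| .
\]
Hence $m(\pm\lambda)=\frac12$ for some $\lambda>0$. By (\ref{key}), the functions $\phi_\pm=u_{\pm\lambda}$ satisfy $\A\phi_\pm=\pm\lambda\phi_\pm$, and this equation puts them in $H^3$.

Finally, $|\phi_\pm|_M^2=[v,\phi_\pm]=\frac12$, so that
\[
\la L\phi_+,\phi_-\ra=[\phi_+,\phi_-]-\tfrac12=-\tfrac12|\phi_+-\phi_-|_M^2 .
\]
If this vanished, then $0=M(\phi_+-\phi_-)=i\lambda(\phi_++\phi_-)$. That is impossible, since $[v,\phi_++\phi_-]=1$.
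\end{proof}

\subsection{Exponential trichotomy}

For $k=1,3$ let
\[
\mathcal C_k=\{\phi\in H^k:\la L\phi_+,\phi\ra=\la L\phi_-,\phi\ra=0\}.
\]
No symmetry is imposed here.

\begin{lemma}\label{L:tri}
The splitting $H^k=\R\phi_+\oplus\R\phi_-\oplus\mathcal C_k$ is invariant under $e^{t\A}$, and
\[
\|e^{t\A}\phi\|_{H^k}\le C(1+|t|)\|\phi\|_{H^k}\qquad\text{for }\phi\in\mathcal C_k,\ t\in\R .
\]
\end{lemma}

\begin{proof}
We have $\la L\phi_\pm,\phi_\pm\ra=\pm\lambda\la i\phi_\pm,\phi_\pm\ra=0$ and $\la L\phi_+,\phi_-\ra<0$, which gives the splitting. It is invariant because $\la L\A\phi,\varphi\ra=-\la L\phi,\A\varphi\ra$, so that the group preserves the form $\la L\cdot,\cdot\ra$. The space $\mathcal C_1$ is $L$-orthogonal to the negative vector $\phi_++\phi_-$. By Proposition \ref{P:hess}(b), $L\ge0$ on $\mathcal C_1$.

Let $\Pi$ be the projection of $H^1$ onto $\mathcal C_1$, and let $z(t)=e^{t\A}\phi$ with $\phi\in\mathcal C_3$. The number $q=\la Lz,z\ra\ge0$ does not depend on $t$, and $\|z\|_{H^1}^2\le C(q+\|z\|_2^2)$. By the Cauchy--Schwarz inequality for $L$ on $\mathcal C_1$,
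\[
\Big|\frac12\frac d{dt}\big(q+\|z\|_2^2\big)\Big|=|\la Lz,iz\ra|=|\la Lz,\Pi(iz)\ra|\le C\sqrt q\,\big(q+\|z\|_2^2\big)^{1/2}.
\]
So $(q+\|z\|_2^2)^{1/2}$ grows at most at the rate $C\sqrt q\le C\|\phi\|_{H^1}$. By density this proves the estimate for $k=1$. For $k=3$, apply it to $\phi$ and $\A\phi\in\mathcal C_1$, and use the equivalence of $\|\phi\|_{H^3}$ and $\|\phi\|_{H^1}+\|\A\phi\|_{H^1}$.
\end{proof}

\subsection{Invariant manifolds and nonlinear instability}

Let $\Pi_+$ be the projection onto $\R\phi_+$ in the above splitting, and put $d_3(u,\tilde u)=d(u,\tilde u)+\|\nabla(u-\tilde u)\|_{H^2}$. All solutions below are viewed in the moving frame.

\begin{theorem}\label{T:mfld}
There is a $C^2$ map $h:(-a_0,a_0)\to H^3$, with symmetric values, such that $\Pi_+h(a)=a\phi_+$ and $h(a)=a\phi_++O(a^2)$, and the curve $W^u=\{U+h(a)\}$ has the following properties.
\begin{enumerate}
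\item It is locally invariant: solutions can leave it only through its endpoints.
\item The solution $U+z_a(t)$ with $z_a(0)=h(a)$ exists for all $t\le0$, and there $\|z_a(t)\|_{H^3}$ is comparable to $|a|e^{\lambda t}$.
\item If a $d_3$-continuous solution satisfies $d_3(u(t),U)=O(e^{\gamma t})$ as $t\to-\infty$ for some $\gamma>0$, then $u(t)\in W^u$ for all sufficiently negative $t$.
\end{enumerate}
The same statements hold, with time reversed, for a curve $W^s$ tangent to $\phi_-$.
\end{theorem}

\begin{proof}
We use the Lyapunov--Perron method (see \cite{CL}). For $0<\gamma<\lambda$, let $Z_\gamma$ be the space of continuous maps $z:(-\infty,0]\to H^3$ with finite norm $\sup_te^{-\gamma t}\|z(t)\|_{H^3}$. By Lemma \ref{L:tri}, the operator
\[
(Tz)(t)=\int_0^te^{\lambda(t-s)}\Pi_+z(s)\,ds+\int_{-\infty}^te^{(t-s)\A}(1-\Pi_+)z(s)\,ds
\]
is bounded on $Z_\gamma$. By Duhamel's formula, a small $z\in Z_\gamma$ solves (\ref{zeq}) with $\Pi_+z(0)=a\phi_+$ if and only if
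\[
z=ae^{\lambda t}\phi_++TN(z).
\]
The map $z\mapsto N(z(\cdot))$ is $C^2$ near $0$ in $Z_\gamma$, because $N$ is $C^2$ and the range of each $z\in Z_\gamma$ is relatively compact. Its derivative at $0$ vanishes. The implicit function theorem gives, for small $a$, a unique small solution $z_a$. It is $C^2$ in $a$, and $z_a=ae^{\lambda t}\phi_++O(a^2)$. By uniqueness it is symmetric. Set $h(a)=z_a(0)$.

Backward time translates of $z_a$, and short forward ones, are again small solutions in $Z_\gamma$. Hence $z_a(t)=h(\alpha(t))$, where $\Pi_+z_a=\alpha\phi_+$. Applying $\Pi_+$ to (\ref{zeq}) gives $\dot\alpha=\lambda\alpha+O(\alpha^2)$. This proves 1 and 2. By 2 and uniqueness, the germ of $h$ at $0$ does not depend on $\gamma$.

To prove 3, we may assume $\gamma<\lambda$. Let $z=u-U$, and write
\[
f(u)-f(U)=\big(F(|u|^2)-F(|U|^2)\big)u+F(|U|^2)z .
\]
Since $F(|U|^2)\in L^3$, the equation gives $\|\partial_tz\|_2\le Cd_3(u,U)$. As $z\to0$ in $L^6$ when $t\to-\infty$, integration from $-\infty$ yields $\|z(t)\|_2=O(e^{\gamma t})$. So far backward translates of $z$ are small in $Z_\gamma$, and each of them is some $z_a$.

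For $W^s$, apply the same proof to $-\A$ and $-N$.
\end{proof}

\begin{corollary}\label{C:inst}
There are $\theta,C>0$ such that, for each small $\delta>0$, some solution of (\ref{nls}) satisfies $\|u(0)-U\|_{H^3}\le\delta$ and
\[
\inf_{y\in\R^3}\|\nabla(u(t_\delta)-\tau_yU)\|_2\ge\theta\qquad\text{at a time }0<t_\delta\le\lambda^{-1}|\ln\delta|+C .
\]
\end{corollary}

\begin{proof}
Fix a small $a\ne0$, and let $u^*=U+h(a)$. The translates of $U$ are equilibria in the moving frame. The point $u^*$ is not one, since $\dot\alpha(0)\ne0$. So the continuous function $y\mapsto\|\nabla(u^*-\tau_yU)\|_2$ is positive. It has a positive limit at infinity, and hence a positive infimum $\theta$. Now take the solution $U+z_a(t-t_\delta)$, and use property 2 to choose $t_\delta$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{remark}
In \cite{LWZ} the manifolds are described in the coordinate $w\in X_3$. The map $z\mapsto\psi^{-1}(U+z)=w_*+z+\Gamma(U_2z_2+\frac12z_2^2)$ is smooth from $H^3$ to $X_3$, with derivative $K^{-1}$ at $0$. So $\psi^{-1}(W^u)$ is a $C^2$ curve in $X_3\cap X^s$, tangent to $K^{-1}\phi_+$. Property 3 gives its local uniqueness in $X_3$.
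\end{remark}

\begin{remark}
Part (ii) needs no growth condition on $F$ once (U1) and (U2) hold. All functions in its conclusions are uniformly close to $U$, so $F$ may be changed for large $s$ to satisfy (F2). The family $U_c$ is then unique in an $X_2$-neighborhood, which is the topology used in \cite{LWZ}.
\end{remark}

\section{Appendix}

\subsection*{Appendix 1}

Here we prove Lemma \ref{L:smooth}. For $a,b\in\dot H^1$ we have $ab\in L^3$ and $\nabla(ab)\in L^{3/2}\subset H^{-1}$. Therefore, for every $k\geq1$,
\[
\|\Gamma(ab)\|_{L^3\cap\dot H^k}+\|(1-\Gamma)(ab)\|_{L^2\cap L^3}\le C_k\|\nabla a\|_2\|\nabla b\|_2 .
\]
Let $u=\psi(w)$ and $\eta=|u|^2-1$. Then $u_1-1\in L^3\cap L^6$, and
\begin{equation}\label{eta}
\eta=2w_1+(1-\Gamma)(w_2^2)+(u_1-1)^2 .
\end{equation}
So $u-1\in\dot H^1$, $\eta\in L^2\cap L^3$ and $P(u)$ are continuous polynomials in $w\in X$. In particular, $\psi$ is Lipschitz on bounded sets.

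The inverse map is $w=u-1+\frac12\Gamma(u_2^2)$. On bounded subsets of $X_0$, it is Lipschitz into $\dot H^1$. On such sets $u_1-1=\frac12(\eta-|u-1|^2)$ is Lipschitz into $L^6\cap(L^2+L^3)\subset L^4$. By (\ref{eta}), $w_1$ is then Lipschitz into $L^2$.

Next, fix a smooth cutoff $\kappa$, equal to $1$ near $0$ and supported in a small interval on which $F(1+\cdot)$ is $C^2$. Write
\[
V(|u|^2)=\tfrac12\eta^2+R_1(\eta)+R_2(u-1),\qquad R_1(\eta)=\kappa(\eta)\big(V(1+\eta)-\tfrac12\eta^2\big).
\]
Both $R_1$ and $R_2$ are $C^2$ and vanish at $0$ together with their gradients. Moreover $|R_1''(\eta)|\le C|\eta|$. Since $R_2$ vanishes near $0$, we also have $|R_2''(\phi)|\le C|\phi|^4$. By the standard continuity of Nemytskii operators, $\int R_1$ is $C^2$ on $L^3$ and $\int R_2$ is $C^2$ on $L^6$. Hence $E\circ\psi$ is $C^2$.

It remains to show that the right side of (\ref{grad}) is $C^1$ from $\R\times X_2$ to $L^2$. For $w\in X_2$, the polynomials $u-1$ and $\eta$ are also continuous into $L^\infty$, and $\nabla u$ is continuous into $H^1$. The operator $K_w^*\phi=\phi-iw_2\Gamma\phi_1$ on $L^2$ is a continuous affine function of $w$. Finally,
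\[
f(u)=\kappa(\eta)F(1+\eta)\,u+R_3(u-1),
\]
where $R_3$ is $C^1$ and vanishes near $0$. The map $\eta\mapsto\kappa(\eta)F(1+\eta)$ is $C^1$ from $L^2\cap L^\infty$ to $L^2$. The map $\phi\mapsto R_3(\phi)$ is $C^1$ from $L^6\cap L^\infty$ to $L^2$, because $\phi\mapsto R_3'(\phi)$ is continuous into $L^3$. \rule{0.5em}{0.5em}

\subsection*{Appendix 2}

Here we prove Lemma \ref{L:decay}. Write $c=c_0$ and $\eta=|U|^2-1\in L^2\cap L^\infty$. Since $|f(U)|\le C|\eta|$, equation (\ref{tw}) gives $\Delta U\in L^2$, and so $\nabla U\in H^1$. We have $iU\cdot\nabla U=\nabla U_2+a$, where
\[
a=i(U-1)\cdot\nabla U\in L^{3/2}\cap L^2 .
\]
Taking the scalar product of (\ref{tw}) with $iU$ and with $2U$, we obtain
\[
\Delta U_2=\operatorname{div}\big(\tfrac c2\eta e_1-a\big),\qquad(2-\Delta)\eta-2c\,\partial_1U_2=b,
\]
where
\[
b=2ca_1-2|\nabla U|^2+2\big(\eta+F(|U|^2)|U|^2\big).
\]
By (F1) the last bracket is $O(\eta^2)$, so $b\in L^{3/2}\cap L^2$. Let $\mathcal R$ be the matrix Fourier multiplier with entries $\xi_j\xi_k/|\xi|^2$. Then
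\[
\nabla U_2=\mathcal R\big(\tfrac c2\eta e_1-a\big),\qquad\big(2-\Delta-c^2\mathcal R_{11}\big)\eta=b-2c(\mathcal Ra)_1 .
\]
Since $c^2<2$, the symbol $(2+|\xi|^2-c^2\xi_1^2/|\xi|^2)^{-1}$ satisfies Mikhlin's condition, as does the symbol of $\mathcal R$. Both multipliers are therefore bounded on $L^{3/2}$. It follows that $\eta\in L^{3/2}$, and then $\nabla U_2\in L^{3/2}$. As $U_2\in L^6$, Sobolev's inequality gives $U_2\in L^3$. Finally, $2(U_1-1)=\eta-|U-1|^2\in L^3$. \rule{0.5em}{0.5em}

\end{document}
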